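\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bodies whose sections are intersection bodies]
{On convex bodies all of whose central sections are intersection bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yaskina showed that a symmetric convex body need not be an intersection body even if all its central hyperplane sections are. We prove that in dimensions $n\ge 8$ it need not even be a $2$-intersection body, and that the bound $8$ is sharp. Our example does not embed in $L_q$ for any $q\in[-2,2)$, nor for any non-integer $q\in(-\lfloor n/4\rfloor,0)$. We also show that the hyperplane sections of a non-intersection body can all embed in $L_p$ for a prescribed $p<0$, but cannot all embed in $L_1$. As a by-product, convex $k$-intersection bodies are $l$-intersection bodies in all dimensions only if $k$ divides $l$.
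\end{abstract}

\subjclass[2020]{52A20, 52A21, 46B04.}

\maketitle

\section{Introduction}

All bodies in this paper are origin-symmetric. Lutwak \cite{Lu} associated with a star body $L$ in $\R^n$ the body whose radius in the direction $\xi\in S^{n-1}$ is $\mathrm{vol}_{n-1}(L\cap\xi^\perp)$. Limits of such bodies in the radial metric are called {\it intersection bodies}. More generally, following Koldobsky \cite{K2}, {\it $k$-intersection bodies} are the radial limits of star bodies $K$ for which there is a star body $L$ with
$$\mathrm{vol}_k(K\cap H^\perp)=\mathrm{vol}_{n-k}(L\cap H)$$
for all subspaces $H$ of codimension $k$.

These classes come from the Busemann--Petty problem \cite{BP}, which asks whether a convex body with smaller central hyperplane sections must have smaller volume. The answer in $\R^n$ is affirmative precisely when all convex bodies there are intersection bodies, and this happens for $n\le4$ only; see \cite{Ga}, \cite{Zh}, \cite{GKS}.

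Koldobsky placed these classes on the scale of $L_q$-spaces: $k$-intersection bodies are the unit balls of spaces that embed in $L_{-k}$. For brevity we say that the body itself embeds in $L_q$. A body that embeds in $L_p$, $0\le p<2$, is an intersection body, and an intersection body is a $k$-intersection body for every $k<n$. Every convex body in $\R^n$ embeds in $L_q$ when $-n<q\le 3-n$. See \cite{K3}, \cite{KKYY}, \cite{M} for these facts.

Central sections of intersection bodies are intersection bodies \cite{FGW}, and we ask how much of the converse is true. Yaskina \cite{Ya} found, for every $n\ge5$, a convex non-intersection body whose central hyperplane sections are all intersection bodies. Her example was preceded by those of Weil \cite{W} for zonoids and Neyman \cite{N} for subspaces of $L_p$. Yaskin \cite{Y} extended it to $k$-intersection bodies and to sections of other dimensions. In each of these results the body fails the same property that its sections have. They leave open whether the body inherits a weaker property, and whether a stronger assumption on the sections makes it an intersection body.

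There is a natural guess. Convexity means that all two-dimensional sections embed in $L_1$, and it implies embedding in $L_{3-n}$, so each added dimension costs one unit of the exponent. At this rate, a body whose hyperplane sections are intersection bodies would be a $2$-intersection body. We prove that this is true for $n\le7$ and false for every $n\ge8$. We also show that the cost is never less than one unit per dimension, outside the range covered by convexity. In particular, the sections in Yaskina's theorem can be made to embed in $L_p$ with $p<0$ as close to $0$ as we like. On the other hand, a body whose hyperplane sections embed in $L_1$ is always an intersection body. For $n=3$ this is Gardner's theorem \cite{Ga}.

One of our lemmas also answers the question, stated as open in \cite{Y}, whether a convex $k$-intersection body must be an $l$-intersection body for $l>k$. This is true when $k$ divides $l$, see E.~Milman \cite{M}, and we show that in all other cases it fails in high dimensions. Inclusions in the opposite direction were disproved by Yaskin \cite{Y} and, for positive exponents, by Kalton and Koldobsky \cite{KK}.

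Some of the ingredients have been used before. As in \cite{Ya}, we construct the main example through the Fourier transform of its radial function. Perturbations concentrated near an equator appear in \cite{Y}, and Lemma \ref{Lem:equator} is a variant of that construction. Formula (\ref{square}) is of Blaschke--Petkantschin type. Such formulas were applied to powers of radial functions by Grinberg and Zhang \cite{GZ} and in \cite{M}, and recently by Lin, Liu and Xiong \cite{LLX}, whose determinant corresponds to the case $a=2$ of Lemma \ref{Lem:B}. Lemma \ref{Lem:power} is analogous to the fact that non-integer entrywise powers need not preserve positive definiteness of matrices \cite{FH}.

\section{Main Results}

We write $\|\cdot\|_K$ for the Minkowski functional of a star body $K$, $\rho_K=\|\cdot\|_K^{-1}$ for its radial function, and $|\cdot|$ for the Euclidean norm. The body is {\it smooth} if $\rho_K\in C^\infty(\R^n\setminus\{0\})$. Convergence of bodies in the H\"older space $C^\alpha$ refers to their radial functions on the sphere. Among smooth bodies, those that are convex with positive curvature form an open set in $C^2$.

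The Fourier transform is $\hat f(y)=\int f(x)e^{-i(x,y)}dx$, extended to tempered distributions, and $f$ is {\it positive definite} if $\hat f\ge0$. For $-n<q<2$ put
$$E_{q,K}(x)=\frac{1-\|x\|_K^q}{q}\quad (q\neq0),\qquad E_{0,K}(x)=-\ln\|x\|_K .$$
Then $K$ embeds in $L_q$ if and only if $\widehat{E_{q,K}}\ge0$ on $\R^n\setminus\{0\}$; see \cite[Chapter 6]{K3} and \cite{KKYY}. For $q<0$ this says that $\|x\|_K^q$ is positive definite, which holds for every star body if $q\le1-n$. In particular, $K$ is a $k$-intersection body if and only if $\rho_K^k$ is positive definite \cite{K1}, \cite{K2}. For the Euclidean ball $B_2^n$ and $|\xi|=1$,
\begin{equation}\label{ball}
\widehat{E_{q,B_2^n}}(\xi)=2^{n+q-1}\pi^{n/2}\,\frac{\Gamma((n+q)/2)}{\Gamma(1-q/2)}>0 .
\end{equation}

Here is our main result.

\begin{Thm}\label{Thm:main}
For every $n\ge5$ there is a convex body $K$ in $\R^n$ such that all central hyperplane sections of $K$ are intersection bodies, and
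\begin{enumerate}
\item[(i)] $K$ does not embed in $L_q$ for any $q\in(-2,2)$;
\item[(ii)] if $n\ge8$, then $K$ is not a $2$-intersection body;
\item[(iii)] $K$ does not embed in $L_q$ for any non-integer $q\in(-\lfloor n/4\rfloor,0)$.
\end{enumerate}
\end{Thm}

The theorem of \cite{Ya} is the case $q=-1$ of (i). The restriction on the dimension in (ii) is necessary.

\begin{Thm}\label{Thm:low}
Let $n=5$, $6$ or $7$. If all central hyperplane sections of a star body $K$ in $\R^n$ are intersection bodies, then $K$ is a $2$-intersection body.
\end{Thm}

The next two theorems concern stronger assumptions on the sections.

\begin{Thm}\label{Thm:range}
Let $2\le m<n$, $-m<p<2$ and $\max\{3-n,\,p-(n-m)\}<q<2$. There is a smooth convex body in $\R^n$ that does not embed in $L_{q'}$ for any $q'\in[q,2)$, while all its $m$-dimensional central sections embed in $L_{p'}$ for every $p'\in(-m,p]$.
\end{Thm}

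For $n\ge5$ one may take $m=n-1$, $q=-1$ and any $p\in[-1,0)$.

\begin{Thm}\label{Thm:L1}
Let $n\ge3$. If all central hyperplane sections of a convex body $K$ in $\R^n$ embed in $L_1$, then $K$ is an intersection body.
\end{Thm}

Finally, we have the following result on inclusions.

\begin{Thm}\label{Thm:incl}
Let $0<r<s$, where $s/r$ is not an integer, and let $n>s+3\lceil s/r\rceil$. There is a smooth convex body in $\R^n$ that embeds in $L_{-r}$ but not in $L_{-s}$.
\end{Thm}

For example, for $n\ge10$ there is a convex $2$-intersection body that is not a $3$-intersection body.

We begin with some standard formulas. If $f$ is even, smooth on $\R^d\setminus\{0\}$ and homogeneous of degree $q>-d$, then outside the origin $\hat f$ is a smooth function, homogeneous of degree $-d-q$; see \cite[Chapter 3]{K3}. Suppose that $d\ge 2$ and $a=d+q-1\ge0$. Polar coordinates give, for $|\xi|=1$,
\begin{equation}\label{polar}
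\hat f(\xi)=\tfrac12\big\langle (|r|^a)^\wedge,\Phi_\xi\big\rangle,
\end{equation}
where $\Phi_\xi(t)=0$ for $|t|\ge1$, and for $|t|<1$
$$\Phi_\xi(t)=(1-t^2)^{(d-3)/2}\int_{S^{d-1}\cap\xi^\perp}f(\sqrt{1-t^2}\,u+t\xi)\,du .$$
For $a=0$ this reads $\hat f(\xi)=\pi\int_{S^{d-1}\cap\xi^\perp}f$. It follows from (\ref{polar}) that
\begin{equation}\label{holder}
\max_{S^{d-1}}|\hat f|\le C(d,a_0,\alpha)\,\|f\|_{C^\alpha(S^{d-1})}\qquad\text{if } 0\le a\le a_0<\alpha .
\end{equation}
Indeed, split $\Phi_\xi$ by a smooth cutoff at $t=0$. Away from $0$ we have $(|r|^a)^\wedge=-2\Gamma(a+1)\sin(\pi a/2)|t|^{-a-1}$, which is bounded. For the part near $0$, the frequencies $|r|\le1$ contribute $O(\|f\|_\infty)$, and the smooth dyadic block $|r|\sim2^j$ contributes $O(2^{j(a-\alpha)}\|f\|_{C^\alpha})$.

\medskip
Next we express the hypothesis and the conclusion of Theorem \ref{Thm:low} in terms of functions of one variable. For $a>0$ let $\mathcal G_a$ be the space of functions $g(s)=G(1,s)$, where $G$ is continuous, even and homogeneous of degree $-a-2$ on $\R^2\setminus\{0\}$. It contains the continuous functions with compact support. Put
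$$B(g,h)=\int_\R\int_\R g(s)h(s')|s-s'|^a\,ds\,ds',\qquad \|g\|_a=\int_\R|g(s)|(1+s^2)^{a/2}ds,$$
and $B(g)=B(g,g)$. Note that $|B(g,h)|\le\|g\|_a\|h\|_a$. We call $g$ {\it $a$-positive} if
$$\int_\R g(s)|\ell(s)|^a ds>0\quad\text{for all }\ell(s)=\ell_0+\ell_1s\text{ with }\ell_0^2+\ell_1^2=1 .$$
The letter $\ell$ will always denote such a normalized affine function.

\begin{Lem}\label{Lem:lines}
Let $K$ be a smooth star body in $\R^n$, $n\ge5$, let $\mu=\widehat{\rho_K}$ and $a=n-3$.

\noindent (i) For $\theta\in S^{n-1}$ and $y\in\theta^\perp\setminus\{0\}$,
$$(\rho_K|_{\theta^\perp})^\wedge(y)=\frac1{2\pi}\int_\R\mu(y+t\theta)\,dt .$$

\noindent (ii) Let $y,y'$ be linearly independent. The function $\mu$ has positive integrals over all lines in $\mathrm{span}(y,y')$ that miss the origin if and only if $s\mapsto\mu(y+sy')$ is $a$-positive.

\noindent (iii) $(\rho_K^2)^\wedge=(2\pi)^{-n}\mu*\mu$, and for $\xi\in S^{n-1}$,
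\begin{equation}\label{square}
\mu*\mu(\xi)=\frac12\int_{S^{n-1}\cap\xi^\perp}B(g_u)\,du,\qquad g_u(s)=\mu(u+s\xi).
\end{equation}
\end{Lem}

\noindent{\bf Proof.} The function $\mu$ is even and homogeneous of degree $1-n=-a-2$, so all these integrals converge absolutely. Part (i) and the first formula in (iii) are the usual rules for restrictions and products. To justify them, multiply $\mu$ by $e^{-\eps|y|^2}$ and let $\eps\to0$.

The lines in (ii) are the dilates of the lines $s\mapsto(y+sy')/\ell(s)$. On such a line $\mu$ equals $|\ell(s)|^{a+2}\mu(y+sy')$, and the length element is a constant multiple of $|\ell(s)|^{-2}ds$. This proves (ii).

In $\mu*\mu(\xi)=\int\mu(y)\mu(y-\xi)dy$ write $y=ru+t\xi$ with $r>0$. We get
$$\int_{S^{n-1}\cap\xi^\perp}\int_0^\infty\int_\R r^{-n}g_u\Big(\frac tr\Big)g_u\Big(\frac{t-1}r\Big)dt\,dr\,du .$$
The substitution $s=t/r$, $s'=(t-1)/r$ maps onto the half-plane $s>s'$, with $r=1/(s-s')$ and $dt\,dr=r^3ds\,ds'$. This gives (\ref{square}). \qed

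\medskip
The change between dimensions $7$ and $8$ comes from the following lemma.

\begin{Lem}\label{Lem:B}
(i) If $2\le a\le4$, then $B(g)\ge0$ for every $a$-positive $g\in\mathcal G_a$.

\noindent (ii) If $a\ge5$, there is an $a$-positive $h\in C_c^\infty(\R)$ with $B(h)<0$.
\end{Lem}

\noindent{\bf Proof.} Let $g(s)=G(1,s)$ as above, and define
$$H(x)=\frac12\int_{S^1}G(y)|\det(x,y)|^a dy .$$
The substitution $s=\tan\theta$ shows that $B(g)=\frac12\int_{S^1}GH$, and that $g$ is $a$-positive exactly when $H>0$ on $S^1$. On the circle, the map $G\mapsto H$ multiplies $e^{\pm2ij\theta}$ by $\lambda_j=\int_0^\pi\sin^a\theta\cos2j\theta\,d\theta$. Integration by parts gives
\begin{equation}\label{lambda}
\lambda_0>0,\qquad \lambda_{j+1}=\frac{2j-a}{2j+2+a}\,\lambda_j .
\end{equation}

(i) By (\ref{lambda}), $\lambda_j\ge0$ for all $j\neq1$. We remove the term $j=1$ by a linear change of variables. The integral over $S^1$ of a homogeneous function of degree $-2$ is invariant under $SL_2(\R)$. Hence replacing $G$ by $G\circ A$, $A\in SL_2(\R)$, replaces $H$ by $H\circ A$ and preserves $B(g)$. Since $H(x)\ge c|x|^a$, the function
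$$A\mapsto\int_{S^1}H(Ax)\,dx=\int_{S^1}H(x)|A^{-1}x|^{-a-2}dx$$
attains its minimum on $SL_2(\R)$, and we may assume that it does so at the identity. Differentiating, we get $\int_{S^1}H(x)(Sx,x)dx=0$ for all symmetric $S$ of trace zero. Thus $H$ is orthogonal to $e^{\pm2i\theta}$, and $B(g)\ge0$ by Parseval's formula.

(ii) Let $j$ be the odd integer with $a/2-1\le j<a/2+1$; then $j\ge3$. The ratios $\lambda_{i+1}/\lambda_i$, $0\le i<j$, lie in $(-1,0)$, and the last one has modulus $(a-2j+2)/(2j+a)\le4/11$. So $-\frac4{11}\lambda_0\le\lambda_j<0$. Take $G=\lambda_0^{-1}+0.9\,\lambda_j^{-1}\cos2j\theta$ on the circle. Then $H=1+0.9\cos2j\theta>0$ and
$$B(g)=\pi\Big(\frac1{\lambda_0}+\frac{0.81}{2\lambda_j}\Big)<0 .$$
Both properties are stable under perturbations that are small in $\|\cdot\|_a$, so we obtain $h$ by multiplying $g$ by a smooth cutoff. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{Thm:low}.} Average $\rho_K$ over rotations with a smooth approximate identity, and add a small positive multiple of $|x|^{-1}$. The hypothesis is preserved, and the class of $2$-intersection bodies is closed. So we may assume that $K$ is smooth and that the integrals in Lemma \ref{Lem:lines}(i) are strictly positive. Then every $g_u$ in (\ref{square}) is $a$-positive, with $a=n-3\in\{2,3,4\}$. By Lemma \ref{Lem:B}(i), $(\rho_K^2)^\wedge\ge0$. \qed

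\medskip
For $n\ge8$ we have to insert the function $h$ into $\mu$ while keeping all line integrals positive and the body convex. We do this by making $g_u$ oscillate rapidly in $u$ around
$$g_0(s)=(1+s^2)^{-(a+2)/2},$$
which is the function corresponding to the ball. A bar will denote the mean over $\varphi\in\mathbb T=\R/2\pi\mathbb Z$. For a real polynomial $Q(s)=Q_0+Q_1s+Q_2s^2$ put $[Q]=|Q_1|+|Q_2|$. By van der Corput's lemma \cite[Chapter VIII]{St}, for every compact interval $I$,
\begin{equation}\label{vdC}
\Big|\int_Ie^{iQ(s)}\psi(s)\,ds\Big|\le C_I\,[Q]^{-1/2}\|\psi\|_{C^1(I)} .
\end{equation}

\begin{Lem}\label{Lem:model}
Let $a\ge5$. There is a real function $v\in C_c^\infty(\mathbb T\times\R)$, with $\overline{v(\cdot,s)}=0$ for all $s$, such that
\begin{enumerate}
\item[(i)] $g_0(s)+v(Q(s),s)$ is $a$-positive for every real polynomial $Q$ of degree at most $2$;
\item[(ii)] the mean of $B(g_0+v(\varphi,\cdot))$ over $\varphi\in\mathbb T$ is negative.
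\end{enumerate}
\end{Lem}

\noindent{\bf Proof.} Take $h$ from Lemma \ref{Lem:B}(ii). The function $g_0+v$ will be the sum of a small multiple of $h$ and a non-negative part. The non-negative part secures (i), and we arrange that it contributes almost nothing to $B$. Positive constants $c,c_1,C$ depend only on $a$ and $h$.

For a large integer $M$ put
$$w(\varphi)=\Big(\frac{2+\cos\varphi}3\Big)^M,\qquad \kappa(\varphi)=4^M\binom{2M}{M}^{-1}\Big(\frac{1-\cos\varphi}2\Big)^M .$$
These are non-negative trigonometric polynomials of degree $M$, and $\overline\kappa=1$. We have $0<w\le1=w(0)$, $|w'|\le Mw$ and $(2+x)(1-x)/6\le3/8$. Therefore
\begin{equation}\label{wk}
\overline{w^2}\ge c/M,\qquad w\kappa\le(2M+1)(3/8)^M\le C2^{-M}.
\end{equation}

Let $T=M^3$ and $\eps=T^{-a-2}$. Choose $R$ and $\zeta\in C_c^\infty(-R,R)$ so that $0\le\zeta\le1$, $\zeta=1$ on $[-2T,2T]$ and $\|(1-\zeta)g_0\|_a\le2^{-M}$. Put $p=\zeta g_0-\eps\overline w h$. For large $M$ we have $p\ge0$, $\|p\|_a\le C$, and $p=g_0$ on the intervals $I_\pm=\pm[T,2T]$.

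Let $D\ge0$ be a smooth function on $\mathbb T$ with mean $1$, supported in $[-\sigma,\sigma]$, $\sigma<1$. For an integer $J>2M$ define
$$P(\varphi,s)=\kappa(\varphi)\,p(s)\,D(J\varphi-s/R).$$
For each $\varphi$ the function $P(\varphi,\cdot)$ is non-negative, is supported in an interval of length $2\sigma R$, and has integral at most $2\pi R\max\kappa\max p$. Hence we can fix $\sigma$, independently of $J$, so that $B(P(\varphi,\cdot))\le2^{-M}$ for all $\varphi$. Since $J>2M$, we have $\overline P=p$ and $\overline{wP}=\overline{w\kappa}\,p$. Now set
$$v=P-p+\eps(w-\overline w)h,\qquad\text{so that}\qquad g_0+v=(1-\zeta)g_0+P+\eps wh .$$
Clearly $v$ has compact support and mean zero. The mean in (ii) equals
$$\eps^2\,\overline{w^2}\,B(h)+2\eps\,\overline{w\kappa}\,B(h,p)+\overline{B(P)}+B\big((1-\zeta)g_0,(1+\zeta)g_0\big).$$
By (\ref{wk}) this is at most $-c\eps^2/M+C2^{-M}$. Since $\eps$ is a fixed power of $M$, (ii) holds for large $M$.

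To prove (i), consider two cases. First let $[Q]\le c_1/M$, where $c_1$ is small. On the support of $h$ we have $|w(Q(s))/w(Q_0)-1|\le Cc_1$. We fix $c_1$ so small that this makes $w(Q(s))h(s)$ $a$-positive. The other two terms of $g_0+v$ are non-negative, so (i) follows.

Now let $[Q]>c_1/M$. Rescaling (\ref{vdC}), we get for $k\ne0$
$$\Big|\int_{I_\pm}e^{ikQ(s)}ds\Big|\le CT\,(|k|T[Q])^{-1/2}\le CT|k|^{-1/2}M^{-1}.$$
The Fourier coefficients of $\kappa$ have modulus at most $1$, so for large $M$
$$\int_{I_\pm}\kappa(Q(s))\,ds\ge T-CTM^{-1/2}\ge T/2 .$$
At this point $M$, $R$ and $D$ are fixed, and it remains to choose $J$. Expand $\kappa(Q(s))D(JQ(s)-s/R)$ using the Fourier series of $\kappa$ and $D$. The terms with a nonzero frequency $l$ of $D$ have phases $(k+lJ)Q(s)-ls/R$, $|k|\le M$, and
$$\big[(k+lJ)Q-ls/R\big]\ge|l|\big((J-M)c_1/M-1/R\big).$$
By (\ref{vdC}), their total contribution to the integral over $I_\pm$ tends to $0$ as $J\to\infty$, uniformly in $Q$. So we can fix $J$ with
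$$\int_{I_\pm}\kappa(Q(s))D(JQ(s)-s/R)\,ds\ge T/4$$
for all $Q$ in this case. For every $\ell$ we have $|\ell|\ge1$ on one of the intervals $I_\pm$, and $p\ge cT^{-a-2}$ on both. Therefore
$$\int_\R\big(g_0(s)+v(Q(s),s)\big)|\ell(s)|^ads\ge cT^{-a-1}-T^{-a-2}\|h\|_a,$$
which is positive provided that $M$ was chosen large enough. \qed

\medskip
Call a body {\it admissible} if it is smooth and convex with positive curvature, and the integrals in Lemma \ref{Lem:lines}(i) are all strictly positive. The central hyperplane sections of an admissible body are intersection bodies.

\begin{Lem}\label{Lem:two}
For $n\ge8$ there is an admissible body in $\R^n$ that is not a $2$-intersection body.
\end{Lem}

\noindent{\bf Proof.} Let $a=n-3$ and take $v$ from Lemma \ref{Lem:model}. Write $v(\varphi,s)=\sum_{l\ne0}v_l(s)e^{il\varphi}$. Every $C^k$-norm of $v_l$ decreases faster than any power of $|l|$.

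Use coordinates $y=(y_0,z,s)\in\R\times\R^{n-2}\times\R$, and put $\xi=(0,0,1)$, $\langle z\rangle=(1+|z|^2)^{1/2}$. The function $b(t,\varphi)=B(g_0+tv(\varphi,\cdot))$ is bounded on $[0,1]\times\mathbb T$, its mean $\overline b(t)$ is negative at $t=1$, and $\langle z\rangle^{1-n}$ is integrable. So we can fix $\chi\in C_c^\infty(\R^{n-2})$, $0\le\chi\le1$, equal to $1$ on a ball so large that
\begin{equation}\label{chi}
\int_{\R^{n-2}}\overline b(\chi(z))\,\langle z\rangle^{1-n}dz<0 .
\end{equation}
For a large integer $N$ define
$$\nu_N(1,z,s)=\chi(z)\langle z\rangle^{1-n}\,v\big(N|z|^2,s/\langle z\rangle\big).$$
These functions of $(z,s)$ are supported in a fixed compact set $\Omega$. Extend $\nu_N$ to an even homogeneous function of degree $1-n$, equal to $0$ where $y_0=0$. It is smooth outside the origin. Put $\mu_N=|y|^{1-n}+\nu_N$, and define $K_N$ by $\rho_{K_N}=\widehat{\mu_N}$. Then $\widehat{\rho_{K_N}}=(2\pi)^n\mu_N$ and
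\begin{equation}\label{muN}
\mu_N(1,z,s)=\langle z\rangle^{1-n}\Big(g_0\big(s/\langle z\rangle\big)+\chi(z)\,v\big(N|z|^2,s/\langle z\rangle\big)\Big).
\end{equation}
We check three properties for large $N$.

\smallskip
{\it $K_N$ is a convex body with positive curvature.} The Fourier transform of $|y|^{1-n}$ is a positive multiple of $|x|^{-1}$, so it suffices to show that $\widehat{\nu_N}\to0$ in $C^2$ near each point of the sphere. Writing $y=t(1,z,s)$ and integrating in $t$, we obtain for $x=(x_0,x',x'')$
$$\widehat{\nu_N}(x)=2\pi\int\nu_N(1,z,s)\,\delta\big(x_0+(x',z)+x''s\big)\,dz\,ds,$$
where $\delta$ is the Dirac measure. This vanishes near $(\pm1,0,0)$. Near any other point of the sphere, one of the coordinates of $(x',x'')$ stays away from $0$, and we use the linear equation to eliminate the corresponding variable. The remaining $n-2$ variables include $n-3$ coordinates of $z$, which we denote by $\tilde z$. With the last variable fixed, $|z|^2$ is a quadratic polynomial $\Psi(\tilde z)$ with Hessian at least $2I$. The Fourier transform of $e^{i\lambda\Psi}$ has constant modulus, at most $C|\lambda|^{-(n-3)/2}$. Hence for every test function $A$,
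$$\Big|\int e^{i\lambda\Psi(\tilde z)}A(\tilde z)\,d\tilde z\Big|\le C|\lambda|^{-(n-3)/2}\|\hat A\|_{L_1}.$$
Apply this with $\lambda=lN$ to each term of the Fourier series of $v$. The amplitudes are smooth, compactly supported and independent of $N$, and each differentiation in $x$ costs at most a factor $C|l|N$. Summing over $l$, we find that $\widehat{\nu_N}$ and its derivatives of order at most $2$ are $O(N^{2-(n-3)/2})$. This tends to $0$ because $n\ge8$.

\smallskip
{\it The line integrals of $\mu_N$ are positive.} This is clear in every two-dimensional subspace on which $\nu_N$ vanishes. Any other such subspace is spanned by vectors $(1,z,s)$ and $(0,z',s')$ with $(z,s)\in\Omega$ and $|z'|^2+s'^2=1$. By Lemma \ref{Lem:lines}(ii), we must show that
\begin{equation}\label{test}
\int_\R\mu_N(1,z+\tau z',s+\tau s')\,|\ell(\tau)|^a\,d\tau>0 .
\end{equation}
Suppose that this fails along a sequence $N\to\infty$, with $z,s,z',s',\ell$ depending on $N$. We may assume that these parameters converge. Let $Q_N(\tau)=N|z+\tau z'|^2$. The contribution of $|y|^{1-n}$ to (\ref{test}) has a positive limit, and the contribution of $\nu_N$ is an integral over a fixed bounded interval.

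If $[Q_N]\to\infty$ along a subsequence, the contribution of $\nu_N$ tends to $0$ by (\ref{vdC}), which is a contradiction. Otherwise $[Q_N]$ is bounded. Then $z'\to0$, $s'\to\pm1$, and along a subsequence $Q_N$ converges modulo $2\pi$ to a polynomial of degree at most $2$. By (\ref{muN}) and an affine change of variable, the integral in (\ref{test}) converges to a positive multiple of
$$\int_\R\big(g_0(t)+\chi_0\,v(Q(t),t)\big)|\tilde\ell(t)|^a\,dt,$$
where $\chi_0\in[0,1]$, $\deg Q\le2$, and $\tilde\ell$ is a nonzero affine function. The expression in parentheses is a convex combination of $g_0$ and the function in Lemma \ref{Lem:model}(i). So the limit is positive, which is again a contradiction.

\smallskip
{\it $K_N$ is not a $2$-intersection body.} For $u=(1,z,0)/\langle z\rangle$, formula (\ref{muN}) gives $\mu_N(u+s\xi)=g_0(s)+\chi(z)v(N|z|^2,s)$. The vectors $u$ and $-u$ contribute equally to (\ref{square}), and $du=\langle z\rangle^{1-n}dz$. Thus
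$$\mu_N*\mu_N(\xi)=\int_{\R^{n-2}}b\big(\chi(z),N|z|^2\big)\langle z\rangle^{1-n}dz .$$
By the Riemann--Lebesgue lemma in the variable $|z|^2$, this converges to the negative number (\ref{chi}). Hence $\rho_{K_N}^2$ is not positive definite for large $N$. \qed

\medskip
The other exponents are handled by two perturbations, each of which can be applied to any smooth body.

\begin{Lem}\label{Lem:equator}
Let $L$ be a smooth star body in $\R^n$ and $0<\alpha<\beta<n+1$. Then $L$ is a limit in $C^\alpha$ of smooth star bodies that do not embed in $L_q$ for any $q\in[\beta+1-n,2)$.
\end{Lem}

\noindent{\bf Proof.} Fix $\gamma\in(\alpha,\beta)$ and a nonzero even $\phi\in C_c^\infty(-1,1)$ with $\hat\phi\ge0$. Define $K_\eps$ by
$$\|x\|_{K_\eps}=\|x\|_L\Big(1+\eps^\gamma\phi\Big(\frac{x_n}{\eps|x|}\Big)\Big).$$
Since $\gamma>\alpha$, we have $K_\eps\to L$ in $C^\alpha$ as $\eps\to0$. Moreover,
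$$E_{q,K_\eps}-E_{q,L}=-\eps^\gamma\|x\|_L^q\,\phi_{q,\eps}\Big(\frac{x_n}{\eps|x|}\Big),\qquad \phi_{q,\eps}=\phi\int_0^1(1+t\eps^\gamma\phi)^{q-1}dt .$$
Let $a=n+q-1\ge\beta$, and let $W_q$ be the function $\Phi_{e_n}$ of (\ref{polar}) for $f=\|x\|_L^q$. It is smooth and positive on $(-1,1)$. By (\ref{polar}), the Fourier transform of the difference at $e_n$ equals
$$-\tfrac12\,\eps^{\gamma-a}\int_\R|r|^a\big(W_q(\eps\,\cdot)\,\phi_{q,\eps}\big)^\wedge(r)\,dr .$$
The integral converges to $W_q(0)\int|r|^a\hat\phi(r)dr>0$, uniformly in $q\in[\beta+1-n,2]$. So the whole expression tends to $-\infty$ uniformly. Finally, $\widehat{E_{q,L}}(e_n)$ is bounded uniformly in $q$, by (\ref{ball}) and by (\ref{holder}) applied to the homogeneous function $E_{q,L}-E_{q,B_2^n}$. \qed

\begin{Lem}\label{Lem:power}
Let $L$ be a smooth star body in $\R^n$, let $0<r<n$, and let $j$ be a positive integer. Let $S\subset((j-1)r,jr)$ be compact, with $\max S<n-3j$. Then $L$ is a limit in $C^2$ of smooth star bodies $K$ such that $\rho_K^r-\rho_L^r$ is positive definite, but $\rho_K^s$ is not positive definite for any $s\in S$.
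\end{Lem}

\noindent{\bf Proof.} Fix a nonzero even $b\in C_c^\infty(\R^{n-1})$, $b\ge0$. Let $g$ be the Fourier transform of the function $|\tau|^{r-n}b(y/\tau)$, $(y,\tau)\in\R^{n-1}\times\R$. Then $g$ is even, positive definite, homogeneous of degree $-r$ and smooth outside the origin. Fix also a nonzero even test function $\psi$ on $\R$ such that $\hat\psi\ge0$ has compact support not containing $0$. For $z\in\R^{n-1}\setminus\{0\}$,
\begin{equation}\label{omega}
\int_\R g(z,t)\psi(t)\,dt=\int_\R|\tau|^{r-1}\,\hat b(\tau z)\,\hat\psi(\tau)\,d\tau=:\omega(z).
\end{equation}
Here $\omega$ is an even Schwartz function with $\omega(0)>0$.

Write points of $\R^n$ as $(x,w)\in\R^{n-j}\times\R^j$, and let $w^{(i)}$ be $w$ with its $i$-th coordinate deleted. Choose $\gamma$ with $2<\gamma<(n-j-\max S)/j$. For small $\delta>0$ put $\eps=\delta^\gamma$ and
$$\rho_{K_\delta}^r(x,w)=\rho_L^r(x,w)+\eps\sum_{i=1}^j g(x,w^{(i)},w_i/\delta).$$
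The added term is positive definite, and its $C^2$-norm on the sphere is $O(\delta^{\gamma-2})$. We claim that $K_\delta$ has the required property for all small $\delta$.

Suppose not. Then $\rho_{K_\delta}^{s}$ is positive definite along a sequence $\delta\to0$, where $s=s(\delta)\in S$ converges to some $s_0\in S$. The function
$$\Theta(x)=\|(x,0)\|_L^{jr-s_0}\,\omega(x,0)^j,\qquad x\in\R^{n-j},$$
is continuous and even. It vanishes at the origin because $jr>s_0$, and it is not identically zero. Hence it is not positive definite, and there is an even test function $\phi_0$ with $\widehat{\phi_0}\ge0$ and $\int\Theta\phi_0<0$. The function $\phi(x,w)=\phi_0(x)\psi(w_1)\cdots\psi(w_j)$ also has non-negative Fourier transform.

Put $\alpha=s/r$, and for $I\subset\{1,\dots,j\}$ define
$$f_0=\rho_L^r(x,\delta w),\qquad f_i=g(x,\delta w^{(i)},w_i),\qquad F_I=\Big(f_0+\eps\sum_{i\in I}f_i\Big)^\alpha .$$
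Then $F_{\{1,\dots,j\}}=\rho_{K_\delta}^s(x,\delta w)$, so by our assumption
\begin{equation}\label{assume}
\int F_{\{1,\dots,j\}}\,\phi\ge0 .
\end{equation}
With constants independent of $\delta$, the function $f_0$ is comparable to $|(x,\delta w)|^{-r}$, and $|f_i|\le Cf_0$.

If $i\notin I$, then $F_I$ depends on $w_i$ only through $\delta w_i$, and homogeneity gives
$$|F_I|\le C|x|^{-s},\qquad |\partial_{w_i}^nF_I|\le C\delta^n|x|^{-s-n}.$$
Use the first bound where $|x|\le\delta$. Where $|x|>\delta$, integrate by parts $n$ times in $w_i$ and use the second. This is possible because $\psi$ is the $n$-th derivative of a Schwartz function. We obtain
\begin{equation}\label{lower}
\int F_I\,\phi=O(\delta^{n-j-s})=o(\eps^j)\qquad\text{for } I\ne\{1,\dots,j\}.
\end{equation}

On the other hand, with $c(\alpha)=\alpha(\alpha-1)\cdots(\alpha-j+1)$,
$$\eps^{-j}\sum_I(-1)^{j-|I|}F_I=c(\alpha)\,f_1\cdots f_j\int_{[0,1]^j}\Big(f_0+\eps\sum_{i=1}^j t_if_i\Big)^{\alpha-j}dt .$$
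The right-hand side is bounded by $C(1+|x|^{-\max S})$, which is locally integrable. For $x\ne0$ it converges to $c(s_0/r)\|(x,0)\|_L^{jr-s_0}\prod_ig(x,0,w_i)$. By dominated convergence, (\ref{omega}) and (\ref{lower}),
$$\eps^{-j}\int F_{\{1,\dots,j\}}\,\phi\ \longrightarrow\ c(s_0/r)\int\Theta\phi_0 .$$
Since $s_0/r>j-1$, the limit is negative. This contradicts (\ref{assume}). \qed

\medskip
\noindent{\bf Proof of Theorem \ref{Thm:main}.} For a compact set $S\subset(-n,2)$ let $U(S)$ be the set of star bodies that embed in no $L_q$ with $q\in S$. This set is open in the radial metric, since the distribution $E_{q,K}$ depends continuously on $(q,K)$.

Write the set of exponents in (i) and (iii) as a union of compact sets $S_1,S_2,\dots$, each contained either in $(-2,2)$ or in an interval $(-j,1-j)$ with an integer $j$, $3\le j\le n/4$. We claim that every admissible body is a limit of admissible bodies from $U(S_i)$.

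If $S_i\subset(-2,2)$, use Lemma \ref{Lem:equator} with $n-3<\alpha<\beta=n-1+\min S_i$. Small perturbations in $C^\alpha$ preserve positive curvature because $\alpha>2$. They preserve strict positivity in Lemma \ref{Lem:lines}(i) by compactness and (\ref{holder}), applied with $d=n-1$ and $a=n-3$. If $S_i\subset(-j,1-j)$, use Lemma \ref{Lem:power} with $r=1$ and $S=-S_i$, noting that $\max S<j\le n-3j$. Adding a positive definite function to the radial function can only increase the line integrals. This proves the claim.

For $n\le7$ let $K_0$ be the Euclidean ball, and for $n\ge8$ let it be the body from Lemma \ref{Lem:two}. Let $\mathcal B_0$ be a closed ball in the radial metric, centered at $K_0$, of radius less than $\min_{S^{n-1}}\rho_{K_0}$. If $n\ge8$, take it inside $U(\{-2\})$. By the claim, we can choose inductively admissible bodies $K_i$ and closed balls $\mathcal B_i$ centered at $K_i$, with positive radii tending to $0$, such that $\mathcal B_i\subset\mathcal B_{i-1}\cap U(S_i)$. The limit $K$ of the bodies $K_i$ is convex, and its central hyperplane sections are intersection bodies. It belongs to every $\mathcal B_i$, which gives (i), (ii) and (iii). \qed

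\medskip
\noindent{\bf Proof of Theorem \ref{Thm:range}.} Apply Lemma \ref{Lem:equator} to the Euclidean ball, with
$$\max\{2,\,m+p-1\}<\alpha<\beta=n+q-1 .$$
The resulting bodies $K$ do not embed in $L_{q'}$ for $q'\in[q,2)$, and they are convex once they are close enough to the ball. On each $m$-dimensional subspace, $E_{p',K}-E_{p',B_2^n}$ is homogeneous of degree $p'$. Its $C^\alpha$-norm on the sphere tends to $0$, uniformly in the subspace and in $p'\in[1-m,p]$. By (\ref{ball}) and (\ref{holder}) in dimension $m$, all the sections eventually embed in all these spaces $L_{p'}$. For $p'\le1-m$ the embedding is automatic. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{Thm:incl}.} Apply Lemma \ref{Lem:power} to the Euclidean ball, with $j=\lceil s/r\rceil$ and $S=\{s\}$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{Thm:L1}.} We need the following observation. Suppose that functions $f_t$ converge pointwise to $f$ on $\R^d\setminus\{0\}$, and that $|\partial^\beta f_t(x)|\le C_\beta|x|^{k-|\beta|}$ for all multi-indices $\beta$, uniformly in $t$, where $k\ge0$. Then $\hat f_t(y)\to\hat f(y)$ for every $y\neq0$. To see this, split $f_t$ by a smooth cutoff at the origin, apply a high power of the Laplacian to the outer part, and use dominated convergence for both parts.

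Averaging the norm over rotations preserves the hypothesis, so we may assume that $K$ is smooth. For $0\le\lambda<1$ put
$$N_\lambda(x)=(1-\lambda)|x|+\lambda\|x\|_K,\qquad \mu_\lambda=(1/N_\lambda)^\wedge .$$
By (\ref{holder}), the minimum of $\mu_\lambda$ on the sphere is continuous in $\lambda$, and it is positive for $\lambda=0$. It is enough to show that it never vanishes. Then every $1/N_\lambda$ is positive definite, and we can let $\lambda\to1$.

Suppose that $\mu=\mu_\lambda\ge0$ and $\mu(\xi)=0$ for some $\xi\in S^{n-1}$. Write $N=N_\lambda$, and for $t>0$ consider
$$A(t)=\int_{\R^n}\frac{e^{-tN(x)}}{N(x)}\cos(x,\xi)\,dx .$$
Let $\eta(\tau)=(1-e^{-\tau})/\tau$, so that $e^{-tN}/N=1/N-t\,\eta(tN)$. All the functions $\tau^i\eta^{(i)}(\tau)$ are bounded on $(0,\infty)$. Thus the observation applies to $\eta(tN)$, which tends to $1$ as $t\to0$. The Fourier transform of a constant vanishes at $\xi$, and $\mu(\xi)=0$, so
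\begin{equation}\label{small}
A(t)=o(t)\qquad\text{as } t\to0 .
\end{equation}

On the sphere, $1/N$ is a positive multiple of the spherical Radon transform of $\mu$, by (\ref{polar}) with $a=0$. Polar coordinates and the self-duality of this transform give
$$A(t)=c_n\int_{S^{n-1}}\mu(\theta)A_\theta(t)\,d\theta,\qquad A_\theta(t)=\int_{\theta^\perp}e^{-tN(x)}\cos(x,\xi)\,dx,$$
with $c_n>0$. The space $(\theta^\perp,N)$ embeds in $L_1$, so $e^{-tN}$ is positive definite on $\theta^\perp$, and $A_\theta(t)\ge0$. For $\theta\ne\pm\xi$ the projection $\xi_\theta$ of $\xi$ onto $\theta^\perp$ is nonzero. Applying the observation on $\theta^\perp$ to $(e^{-tN}-1)/t=-N\eta(tN)$, we get
$$\lim_{t\to0}\frac{A_\theta(t)}t=(-N|_{\theta^\perp})^\wedge(\xi_\theta)>0 .$$
The inequality is strict because $\lambda<1$. Since $\mu$ is continuous, non-negative and not identically zero, Fatou's lemma gives $\liminf_{t\to0}A(t)/t>0$. This contradicts (\ref{small}). \qed

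\medskip
\noindent{\bf Remark 1.} By duality, Theorem \ref{Thm:L1} says that if all hyperplane projections of a convex body are zonoids, then its polar is an intersection body. This applies to the non-zonoids constructed by Weil \cite{W}.

\smallskip
\noindent{\bf Remark 2.} Suppose that, in all large dimensions, every convex body whose central hyperplane sections are intersection bodies embeds in $L_q$, where $q<2$. By Theorem \ref{Thm:main}, $q$ must be one of $-3,-4,-5,\dots$. We have not determined whether these exponents have this property. Theorems \ref{Thm:range} and \ref{Thm:L1} also leave open whether, for $0\le p<1$, embedding of all hyperplane sections in $L_p$ forces a convex body to be an intersection body. The dimension bounds in Theorem \ref{Thm:main}(iii) and Theorem \ref{Thm:incl} are not claimed to be optimal.

\end{document}
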